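\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Noise Induced Order in the Matsumoto--Tsuda Model,\\ a Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, without machine computation, that the Matsumoto--Tsuda model of the Belousov--Zhabotinsky reaction has Noise Induced Order. Its Lyapunov exponent is a Lipschitz function of the noise amplitude on $[10^{-10},1/2]$, positive at the left end and negative at the right end. This recovers the qualitative content of the computer aided theorem of Galatolo, Monge and Nisoli, and improves its H\"older regularity. It does not recover that theorem in full: its two numerical enclosures, and the signs at the two amplitudes they concern, are not proved here.
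\end{abstract}

\section{Introduction}

A chaotic system shows \emph{Noise Induced Order} when adding more noise turns its Lyapunov exponent from positive to negative. Matsumoto and Tsuda \cite{MT} observed this in simulations of an interval map modelling the Belousov--Zhabotinsky reaction.

Galatolo, Monge and Nisoli \cite{GMN} proved that the transition takes place. They approximate the stationary density on $2^{27}$ cells and certify the error, using contraction tests that ran for about a week each. This approach has since been generalized and accelerated \cite{GMNP}, adapted to Gaussian noise \cite{GLMN}, and extended to higher dimension \cite{PBN}. Nisoli \cite{N} gave an analytic criterion for the transition, but notes that for this map it still needs a computer to establish mixing and a positive exponent at small noise. Analytic lower bounds for noisy maps with critical points are known when the map is strongly expanding on most of its domain \cite{LS,BY}. The present map is not: its derivative at the critical value is about $4\cdot10^{-5}$ in modulus.

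Our proof does not approximate the stationary density. We show that the expected \emph{inverse} derivative along a random orbit decays exponentially, by comparing an eigenfunction of a weighted transfer operator with one explicit function. Mixing is then deduced from the positivity of the exponent.

\medskip\noindent\textbf{Overview of the results.} The map is
\[
T(x)=\begin{cases}
L(x)=\bigl(a+(x-\frac18)^{1/3}\bigr)e^{-x}+b, & 0\le x\le 0.3,\\
R(x)=c\,\bigl(10xe^{-10x/3}\bigr)^{19}+b, & 0.3<x\le 1,
\end{cases}
\]
where $a,b,c$ are any numbers within $10^{-14}$ of
\[
0.50607356903682,\qquad 0.02328852830307,\qquad 0.12120569273898,
\]
respectively. This covers all the parameters allowed in \cite{GMN}. At each step we add a uniform noise of span $\xi$, with reflection at $0$ and $1$.

\begin{theorem}\label{main}
For every $\xi\in[10^{-10},1/2]$ the system has a unique stationary measure $\mu_\xi$. The Lyapunov exponent $\lambda_\xi=\int\log|T'|\,d\mu_\xi$ is a Lipschitz function of $\xi$ on this interval, and
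\begin{itemize}
\item[(i)] $\lambda_\xi>8\cdot10^{-4}$ for $\xi=10^{-10}$;
\item[(ii)] $\lambda_\xi<-0.2$ for $\xi=1/2$.
\end{itemize}
In particular the system has Noise Induced Order.
\end{theorem}

\noindent\textbf{What is not proved.} The main theorem of \cite{GMN} states that $\lambda_\xi$ is $\alpha$-H\"older on $[8.73\cdot10^{-5},1/2]$ for all $\alpha<1$, that
\begin{equation}\label{encl}
\lambda_{8.73\cdot10^{-5}}\in[0.08365,\,0.08917],\qquad
\lambda_{8.6\cdot10^{-3}}\in[-0.603602,\,-0.603536],
\end{equation}
and that Noise Induced Order follows. Theorem \ref{main} strengthens the first assertion and gives the last. \emph{It does not give \eqref{encl}, nor the signs at those two amplitudes}, so it locates the transition far less precisely. For those statements \cite{GMN} remains the only proof we know.

No result of \cite{GMN} is used. The numerical input is a list of values of elementary functions, which can be checked on a calculator. Several ideas are borrowed. Negative moments of the derivative belong to the theory of moment Lyapunov exponents \cite{A}. Balancing a critical point against the repelling orbit on which it lands goes back to Misiurewicz \cite{Mi}. Section \ref{neg} uses the adjoint method \cite{APW,BCLR}, and negativity for large noise is the mechanism stressed in \cite{N}. The observation that mixing passes to larger amplitudes is from \cite{GMN}.

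\medskip\noindent\textbf{Plan of the paper.} Section \ref{sys} describes the system. Sections \ref{pos} and \ref{neg} prove (i) and (ii) for every stationary measure. Section \ref{stab} proves uniqueness and Lipschitz continuity. The Appendix lists the values of the map that are used.

\section{The system and its Markov operator}\label{sys}

Let $\pi(t)=\min_{i\in\mathbb Z}|t-2i|$. The system is the Markov chain $X_{n+1}=\pi(T(X_n)+\omega_n)$, where the $\omega_n$ are independent and uniform on $[-\xi/2,\xi/2]$ and $\xi\le1/2$. Put
\[
N_\xi g(y)=\frac1\xi\int_{-\xi/2}^{\xi/2}g(\pi(y+\omega))\,d\omega,\qquad P_\xi g=(N_\xi g)\circ T .
\]
For $g\in L^1$, the function $N_\xi g$ is continuous and bounded by $2\|g\|_1/\xi$. For $n\ge1$ the law of $X_n$ has a density bounded by $2/\xi$, with uniformly bounded variation. Hence the Ces\`aro averages of these laws have $L^1$ limit points, and these are stationary. We write $\phi=\log|T'|$, and $\lambda(\mu)=\int\phi\,d\mu$ for a stationary measure $\mu$.

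\medskip\noindent\textbf{The two branches.} With $s=(x-\frac18)^{1/3}$,
\begin{gather*}
e^xL'=\frac1{3s^2}-a-s,\qquad e^xL''=a+s-\frac2{3s^2}-\frac2{9s^5},\\
e^xL'''=\frac{10}{27s^8}+\frac2{3s^5}+\frac1{s^2}-a-s .
\end{gather*}
On $[0,\frac18)$, therefore, $L$ is convex and $L'>1.3$. On $(\frac18,0.31]$, $L'$ is decreasing and convex, with one zero $x_*$. We have $|x_*-0.3|<10^{-13}$ and $L''(x_*)=-3.796\ldots$, so that
\begin{equation}\label{left}
|L'(x)|\ge3.79\,|x-x_*|\quad\text{and}\quad L(x)\ge x+0.029\qquad\text{on }[0,0.3].
\end{equation}

The branch $R$ is decreasing. With $\kappa(x)=\frac{190}3-\frac{19}x$,
\[
|R'|=\kappa\,(R-b),\quad R''=\Bigl(\kappa^2-\frac{19}{x^2}\Bigr)(R-b),\quad
(\log|R'|)'=\frac1{x-0.3}+\frac{18}x-\frac{190}3 .
\]
Thus $\log|R'|$ is concave. The maximum of $|R'|$ is less than $6.04$ and is attained at $0.3688\ldots$. The quotient $|R'(x)|/(x-0.3)$ decreases, and it exceeds $125$ on $(0.3,0.34]$.

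\medskip\noindent\textbf{The critical orbit.} Let $c_1=R(0.3)$ and $c_{i+1}=T(c_i)$. Carrying fourteen digits, one finds $|L(0.3)-c_1|<10^{-12}$ and
\begin{gather*}
c_1=0.8125696250\ldots,\quad c_2=0.0232895775\ldots,\quad c_3=0.0616674816\ldots,\\
c_4=0.1243304121\ldots,\quad c_5=0.3929386743\ldots,\quad |R(c_5)-c_5|<10^{-10}.
\end{gather*}
So the fixed point $p$ of $R$ satisfies $|c_5-p|<10^{-10}$. This is the only computation that needs high precision. The derivatives along the orbit are
\begin{gather*}
R'(c_1)\approx-4.192\cdot10^{-5},\qquad R'(p)\approx-5.537,\\
L'(c_2)\approx1.456,\quad L'(c_3)\approx1.871,\quad L'(c_4)\approx38.09,\quad (L^3)'(c_2)\approx103.8 .
\end{gather*}

\section{A positive exponent for small noise}\label{pos}

In this section $\xi=10^{-10}$, $h=\xi/2$ and $\sigma=1.001$. No reflection occurs at this amplitude.

\begin{proposition}\label{ppos}
Every stationary measure $\mu$ satisfies $\lambda(\mu)>8\cdot10^{-4}$.
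\end{proposition}

\subsection{A weighted transfer operator}

Let $w=\max(|T'|,10^{-14})$, and define on $L^1[0,1]$
\[
\M g(y)=\frac1\xi\int_{|T(x)-y|\le h}\frac{g(x)}{w(x)}\,dx .
\]
Let $r$ be the spectral radius of $\M$.

\begin{lemma}\label{jensen}
$\lambda(\mu)\ge-\log r-10^{-4}$.
\end{lemma}

\begin{proof}
Let $f\le1/\xi$ be the density of $\mu$. For the stationary chain,
\[
\mathbb E\prod_{i<n}w(X_i)^{-1}=\int\M^nf\le\|\M^n\|.
\]
Jensen's inequality, as $n\to\infty$, gives $\int\log w\,d\mu\ge-\log r$. We have $|T'|>10^{-8}$ on $[0.34,1]$. By \eqref{left} and the bound $|R'|\ge125(x-0.3)$ on $(0.3,0.34]$,
\[
\int(\log w-\phi)\,d\mu\le\frac{10^{-14}}\xi\Bigl(\frac2{3.79}+\frac1{125}\Bigr)<10^{-4}.\qedhere
\]
\end{proof}

It is therefore enough to prove $r<1/\sigma$. Suppose that $r\ge1/\sigma$. The operator $\M$ is positive, and it is compact because it maps $L^1$ boundedly into $BV$. The Krein--Rutman theorem \cite{KR} says that a compact positive operator on $L^1$ with spectral radius $r>0$ has a nonnegative eigenfunction for the eigenvalue $r$. Call it $Q$. It is continuous, it vanishes outside $[c_2-2h,c_1+2h]$, and $Q\le\sigma\M Q$. Changing variables in the integral, we can fix for each $y$ some $|\omega|\le h$ such that
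\begin{equation}\label{back}
Q(y)\le\sigma\sum_{T(x)=y-\omega}\frac{Q(x)}{T'(x)^2}.
\end{equation}
From now on, the \emph{preimages} of $y$ are these points $x$.

\subsection{An informal description of the argument}

Set
\[
Z=[0.4,\,0.7],\qquad q(z)=\frac1{(z-p)^2}+70 ,
\]
and \emph{scale $Q$ so that $Q\le q$ on $Z$}. We carry this bound along the dynamics: from $Z$ to the critical point, then to the flat tail $z\ge0.7$, then to the fixed point, and back to $Z$. It comes back as $Q\le0.99\,q$, which forces $Q=0$.

The size of the noise matters only near $c_2$ and $p$, and there we track it explicitly. Elsewhere the noise and the errors in $x_*$ and $L(0.3)$ change our bounds by relative amounts below $10^{-4}$. We omit them from the notation and round the constants to absorb them.

\subsection{An estimate around the critical point}

For $x\in[0.12,0.34]$, let $x'$ be the $L$-preimage of $x$ and $x''$ the $L$-preimage of $x'$. Let $z_1,z_2,z_3$ be the $R$-preimages of $x,x',x''$. Since $x''<0.061<L(b-h)$, the point $x''$ has no $L$-preimage in the support of $Q$. Hence
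\begin{equation}\label{last}
Q(x'')\le\sigma\,Q(z_3)/R'(z_3)^2 ,
\end{equation}
and $Q(x'')=0$ if $z_3$ does not exist.

\begin{lemma}\label{crit}
On $[0.146,0.17]$, $[0.17,0.25]$, $[0.25,0.3]$ and $[0.3,0.34]$, the function $Q$ is at most $300$, $140$, $150$ and $400$, respectively. For $x\in[0.12,0.147]$,
\begin{equation}\label{steep}
Q(x)\le112+\frac{\sigma^2Q(x'')}{(L'(x')L'(x''))^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=q/R'^2$ and
\[
G_1=g(z_1),\qquad G_2=\frac{g(z_2)}{L'(x')^2},\qquad G_3=\frac{g(z_3)}{(L'(x')L'(x''))^2}.
\]
Their values at the relevant endpoints are as follows.
\begin{center}\small
\begin{tabular}{c|ccccc|rrr}
$x$&$z_1$&$x'$&$z_2$&$x''$&$z_3$&$G_1$&$G_2$&$G_3$\\\hline
.120&.46394&.05933&.50492&&&57.3&51.9&\\
.146&.45306&.07264&.49246&.03069&.56211&50.3&26.2&220.1\\
.170&.44456&.08336&.48442&.03765&.53910&48.8&15.6&50.3\\
.250&.42222&.10874&.46941&.05303&.51232&71.6&3.2&3.9\\
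.300&.41097&.11760&.46506&.05802&.50636&140.4&1.0&1.0\\
.340&.40286&.12173&.46314&.06027&.50391&390.1&0.3&0.3
\end{tabular}
\end{center}
The points $z_1,z_2$ always lie in $Z$, and so does $z_3$ when $x\ge0.146$. By \eqref{back}, inequality \eqref{steep} holds with $\sigma^2(G_1+G_2)$ in place of $112$. By \eqref{last}, $Q(x)\le\sigma^3(G_1+G_2+G_3)$ for $x\ge0.146$.

The function $g$ is log-convex on $Z$. So the maximum of $G_1$ on an interval is attained at an endpoint, and the table shows that $g$ increases on $[0.454,0.7]$. As $L'$ increases on $[0,\frac18)$, both $G_2$ and $G_3$ decrease with $x$. The stated bounds can now be read from the table.
\end{proof}

\subsection{An estimate in the tail}

Put $\eps(z)=R(z)-c_2$ and $u(z)=Q(z)\,\eps(z)^2/R'(z)^2$. On $Z$ we have $u\le Q/\kappa^2\le q/\kappa^2$. The last function decreases, and
\begin{equation}\label{qk}
q/\kappa^2<0.123,\quad0.099,\quad0.071\qquad\text{at }z=0.56,\quad0.59,\quad0.66 .
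\end{equation}

\begin{lemma}\label{tail}
Let $z\ge0.7$ and $\eps=\eps(z)\ge1.7\cdot10^{-10}$. Then $u(z)\le0.245$. If also $\eps\le10^{-7}$, then $u(z)\le5.6\cdot10^5\,\eps$. Finally, $Q(t)\le6\cdot10^{17}$ for $t\le c_2+4\cdot10^{-10}$.
\end{lemma}

\begin{proof}
Let $\Delta=c_1-z$, which is at least $4\cdot10^{-6}$. Since $(\log|R'|)'\le-35$ on $[0.7,1]$,
\[
\frac{\eps}{|R'(z)|}\le\frac{1-e^{-35\Delta}}{35}\le\frac1{1/\Delta+17.5}.
\]
The two preimages $x$ of $z$ lie in $[0.146,0.34]$. Write $\tau=|x-0.3|$. Then $|T'(x)|\ge k\Delta/\tau$, with $k=2$ on the left, where $L'$ is convex, and $k=1$ on the right, where $|R'|$ increases. If $|T'(x)|\ge m\tau$, then $x$ contributes to $u(z)$, through \eqref{back}, at most
\[
\frac{\sigma Q(x)}{(k/\tau+17.5\,m\tau)^2}\le\sigma Q(x)\min\Bigl(\frac1{70km},\frac{\tau^2}{k^2}\Bigr).
\]
On the four intervals of Lemma \ref{crit} we can take $m=11.5,\ 5.09,\ 3.79,\ 125$. The contributions are at most $0.187$, $0.197$, $0.094$ and $0.046$. One preimage lies on each side of $0.3$, so $u\le0.245$.

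We have $|R'|\ge4.19\cdot10^{-5}$ on $[0.7,c_1+2h]$, so $\Delta\le\eps/(4.19\cdot10^{-5})$. If $\eps\le10^{-7}$, then $\Delta<0.0024$ and the left preimage exceeds $0.25$. From $T'(x)^2\ge km\Delta$ and $\eps\le|R'(z)|\Delta$ we get
\[
u(z)\le Q(z)\Delta^2\le\sigma\Bigl(\frac{150}{7.58}+\frac{400}{125}\Bigr)\Delta\le5.6\cdot10^5\,\eps .
\]

For the last claim we use $Q\le\sigma\M Q$ twice. The integral defining $\M Q(t)$ involves only points $z\ge c_1-1.2\cdot10^{-5}$. Moreover
\begin{align*}
\int_{z\ge c_1-1.2\cdot10^{-5}}Q&\le\sigma\int_{0.29}^{0.31}\frac Qw\\
&\le\sigma\Bigl[\frac{2\cdot150}{3.79}\bigl(1+\log(4\cdot10^{12})\bigr)+\frac{400}{125}\bigl(1+\log(1.25\cdot10^{14})\bigr)\Bigr],
\end{align*}
which is less than $2490$. Hence $Q(t)\le2490\,\sigma/(4.19\cdot10^{-5}\,\xi)<6\cdot10^{17}$.
\end{proof}

\subsection{An estimate around the fixed point}

Let $y\in[0.339,0.7]$. Call $y^-$ its $R$-preimage and $x$ its $L$-preimage. Then $x\in[0.12,0.147]$, and \eqref{back} and \eqref{steep} give
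\begin{equation}\label{split}
Q(y)\le\frac{\sigma Q(y^-)}{R'(y^-)^2}+S(y),\qquad
S(y)=\frac{112\,\sigma}{L'(x)^2}+\frac{\sigma^3Q(x'')}{D^2},
\end{equation}
where $D=L'(x)L'(x')L'(x'')$.

\begin{lemma}\label{fixed}
$(y-p)^2Q(y)\le0.85$ for $y\in[0.339,0.469]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the passage from $c_2$ to $p$.} For these $y$ we have $x<\frac18$ and $L'(x)>12.8$, so the first term of $S(y)$ is below $0.7$.

Let $F$ be the composition of three noisy copies of $L$, with the noise values that send $x''\mapsto x'\mapsto x\mapsto y$. It is increasing and convex as long as the argument of the last copy is below $\frac18$. Also $F'(x'')=D$, and $103<F'<104$ wherever $|F-p|\le10^{-5}$. The point $t_0=F^{-1}(p)$ satisfies
\[
|t_0-c_2|\le\frac h{1.45}+\frac h{2.7}+\frac{h+10^{-10}}{103}<0.55\cdot10^{-10}.
\]
So $x''-t_0$ differs from $\eps=\eps(z_3)$ by less than $\zeta=1.1\cdot10^{-10}$.

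Put $d=|y-p|$ and $\delta=3\cdot10^{-8}$. If $y<p-\delta$, then $x''<t_0-\delta/104<c_2-2h$, and the second term of $S(y)$ vanishes. If $y>p+\delta$, then $\eps>\delta/104-\zeta>1.78\cdot10^{-10}$, and convexity gives $d\le D(\eps+\zeta)$. By \eqref{last},
\begin{equation}\label{src}
d^2\,\frac{\sigma^3Q(x'')}{D^2}\le\sigma^4u(z_3)\Bigl(\frac d{D\eps}\Bigr)^2,\qquad
\frac d{D\eps}\le1+\frac\zeta\eps<1.62 .
\end{equation}
Here $z_3>0.66$, because $L^2R(0.66)>\frac18$. We bound the left side of \eqref{src} in three ranges, using \eqref{qk} and Lemma \ref{tail}.
\begin{itemize}
\item[(a)] If $d>0.009$, then $z_3<0.7$, because $L^3R(0.7)<p+0.009$. The bound is $0.072$.
\item[(b)] If $10^{-5}<d\le0.009$, then $\eps>9\cdot10^{-8}$. The bound is $0.25$.
\item[(c)] If $\delta<d\le10^{-5}$, then $\eps<10^{-7}$. The bound is $\sigma^4\cdot5.6\cdot10^5\cdot1.62\,d/103<9000\,d$.
\end{itemize}

\emph{Step 2: the innermost interval.} Let $Q_0$ be the maximum of $Q$ on $[p-\delta,p+\delta]$. If $y$ is in this interval, so is $y^-$, and $x''<c_2+4\cdot10^{-10}$. By \eqref{split} and Lemma \ref{tail},
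\[
Q_0\le\frac\sigma{30}Q_0+0.7+\frac{6\cdot10^{17}\sigma^3}{103^2},\qquad\text{hence}\quad\delta^2Q_0<0.06 .
\]

\emph{Step 3: summing along the backward orbit.} Set $y_0=y$, $y_{k+1}=y_k^-$ and $d_k=|y_k-p|$. Stop at the first $n$ with $d_n\le\delta$. For $k\ge1$ we have $y_k\in[0.379,0.4031]$, where $|R'|>5.1$. So the points alternate around $p$, $d_{k+1}\le d_k/5$, and $n\le10$.

On $[0.379,p]$ the function $|R'|$ decreases. On $[p,0.4031]$ we have $0<R''<54$. Therefore
\[
\frac{d_k}{d_{k+1}|R'(y_{k+1})|}\le\frac{1+5.3\,(y_{k+1}-p)^+}{1-h/d_k}.
\]
Now $\sum_{k=1}^n(y_k-p)^+<0.0107$ and $\sum_{k<n}h/d_k<0.0021$. The product of the squares of the right sides, multiplied by $\sigma^{10}$, is thus less than $1.14$. Iterating \eqref{split},
\[
d_0^2\,Q(y_0)\le1.14\Bigl(\delta^2Q_0+\sum_{k<n}d_k^2\,S(y_k)\Bigr).
\]

The first terms of the $S(y_k)$ contribute at most $0.7\sum d_k^2<0.005$. The second terms come only from points to the right of $p$. At most one of these is in range (a). In ranges (b) and (c), two steps divide $d_k$ by more than $30$, since $|R'|>5.53$ on $[0.379,p]$ and $|R'|>5.51$ on $[p,p+0.0004]$. So at most two points are in range (b), and range (c) contributes at most $0.09\cdot30/29<0.1$. Altogether,
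\[
d_0^2\,Q(y_0)\le1.14\,(0.06+0.005+0.072+0.5+0.1)<0.85 .\qedhere
\]
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition \ref{ppos}]
We claim that $Q\le0.99\,q$ on $Z$. On $[0.4,0.469]$ this follows from Lemma \ref{fixed}. Let $y\in[0.469,0.7]$, so that $x=\frac18+s^3$ with $-0.002\le s\le0.278$ and $z_3<0.7$.

The noisy two-step map $x''\mapsto x$ is convex, and it takes the value $c_4$ within $0.55\cdot10^{-10}$ of $c_2$. As $c_2-b>10^{-6}$, this gives $x-c_4\le L'(x')L'(x'')\,(R(z_3)-b)$. By \eqref{last},
\[
S(y)\le\frac{112\,\sigma}{L'(x)^2}+\frac{\sigma^4\,q(z_3)/\kappa(z_3)^2}{\bigl((x-c_4)L'(x)\bigr)^2}.
\]
Factor the denominator as
\[
(x-c_4)L'(x)=e^{-x}\bigl(1-3s^2(a+s)\bigr)\cdot\frac{s^3+\frac18-c_4}{3s^2}.
\]
For $s>0$ the first factor decreases, and the second has its minimum $0.0551\ldots$ at $s=0.110\ldots$.
\begin{itemize}
\item If $s\le0.2$, the product is at least $0.8\cdot0.055=0.044$. Also $L'(x)>6.67$ and $z_3>0.59$.
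\item If $s\ge0.2$, the product is at least $0.7067\cdot0.0722>0.051$. Also $L'(x)>3.04$ and $z_3>0.56$.
\end{itemize}
In both cases \eqref{qk} gives $S(y)<60$.

Next, $y^-\in[0.339,0.38]$, so Lemma \ref{fixed} applies to $y^-$. If $y^-\ge0.35$, then $|R'(y^-)|>5.62$ and $y-p\le6.04\,(p-y^-)$. The first term in \eqref{split} is then at most $0.984/(y-p)^2$. If $y^-<0.35$, that term is at most $0.85\,\sigma/(0.0429\cdot4.96)^2<19$, while $q(y)>80.6$. In both cases $Q(y)\le0.99\,q(y)$, as claimed.

The argument has also bounded $Q$ on $[0.146,0.7]$ by an absolute constant. The inequality $Q\le\sigma\M Q$ extends such a bound to $[0.146,1]$. Applying all this successively to $0.99^{-j}Q$, $j=1,2,\dots$, shows that $Q=0$ on $[0.146,1]$. If $Q(x)>0$ for some $x<0.146$, then $Q(L(x))=r^{-1}\M Q(L(x))>0$. By \eqref{left}, finitely many repetitions lead into $[0.146,1]$, which is impossible. So $Q=0$, a contradiction.

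Hence $r<1/\sigma$, and Lemma \ref{jensen} gives $\lambda(\mu)>\log1.001-10^{-4}>8\cdot10^{-4}$.
\end{proof}

\section{A negative exponent for large noise}\label{neg}

For every bounded measurable $v$, stationarity gives
\begin{equation}\label{adj}
\lambda(\mu)=\int\bigl(N_\xi(\phi+v\circ T)-v\bigr)\circ T\,d\mu .
\end{equation}

\begin{proposition}\label{pneg}
For $\xi=1/2$, every stationary measure $\mu$ satisfies $\lambda(\mu)\le-0.24$.
\end{proposition}

\begin{proof}
Take $v=-4.5\cdot1_{[0.67,1]}$ and $K=[0.14,0.34]$. Since $T\ge0.67$ on $K$,
\[
\phi+v\circ T\le G:=\phi-4.5\cdot1_K .
\]
We have $G\le-2.88$ on $K\cup[0.64,1]$. The inequalities $\log t\le t-1$ and $\log^+t\le t/e$ bound the integrals of $\phi$ by the variation of $T$, and give
\[
\int_KG\le-0.85,\qquad\int_0^{0.14}G^+\le0.24,\qquad\int_{0.34}^1G^+\le0.25 .
\]
Let $W=[y-\frac14,y+\frac14]$, so that $N_\xi G(y)=2\int_WG\circ\pi$. By \eqref{adj} it suffices to show that $N_\xi G(y)-v(y)\le-0.24$ for $y\in[0,0.813]$, an interval containing the range of $T$.
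\begin{itemize}
\item If $y\le0.09$, then $[-0.14,0.14]\subset W\subset[-0.34,0.34]$. The integral is at most $0.48-0.22\cdot2.88<-0.15$.
\item If $0.09\le y\le0.39$, then $K\subset W\subset[-0.16,0.64]$. The integral is at most $0.48+0.25-0.85=-0.12$.
\item If $0.39\le y<0.67$, then a part of $W$ of length at least $0.2$ lies in $K\cup[0.64,1]$, and the rest lies in $[0.34,0.64]$. The integral is at most $0.25-0.2\cdot2.88<-0.3$.
\item If $y\ge0.67$, then $\pi(y+\omega)$ lies in $[0.42,1]$ and has mean at least $0.67$. There $G=\phi$ is concave and decreasing, so $N_\xi G(y)\le\phi(0.67)<-4.8=v(y)-0.3$.\qedhere
\end{itemize}
\end{proof}

\section{Mixing and stability of the Lyapunov exponent}\label{stab}

Let $\xi_0=10^{-10}$ and $h=\xi_0/2$.

\subsection{A uniform Doeblin condition}

\begin{lemma}\label{doeb}
There are an integer $n$ and a nonzero measure $\nu$ such that $P_\xi^n(x,\cdot)\ge\nu$ for all $x\in[0,1]$ and all $\xi\in[\xi_0,1/2]$.
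\end{lemma}

\begin{proof}
Since $P_\xi(x,\cdot)\ge2\xi_0P_{\xi_0}(x,\cdot)$, it is enough to treat $\xi=\xi_0$. Let $B=[p-h/10,\,p+h/10]$. From any point of $B$, the transition density equals $1/\xi_0$ on all of $B$. Hence the open sets
\[
U_j=\{y:\ N_{\xi_0}P_{\xi_0}^{\,j}1_B(y)>0\}
\]
increase with $j$. If they cover $[0,1]$, one of them equals $[0,1]$. Then $P_{\xi_0}^{j+1}(x,B)$ is bounded below, and one more step proves the lemma.

Otherwise some initial law almost surely never leads to $B$. Its Ces\`aro averages yield a stationary measure $\mu$ with $\mu(B)=0$. The support $\Sigma$ of $\mu$ is a closed union of intervals of length $\xi_0$, so it has a finite number $k$ of components. It contains $[T(x)-h,T(x)+h]$ for every $x\in\Sigma\setminus\{0.3\}$.

Suppose that $\Sigma$ comes within $10^{-12}$ of $0.3$. Then it contains $c_1$, hence $[c_2-h,c_2+h]$, and hence the image of this interval under $L^3$. That image contains $B$, contradicting $\mu(B)=0$.

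So $T$ is continuous and monotone on each component of $\Sigma$. The same is then true of every noisy iterate $T^j_\omega$, which gives $\int_\Sigma|(T^j_\omega)'|\,dx\le k$. By Jensen's inequality,
\[
j\lambda(\mu)\le\log\mathbb E\,|(T^j_\omega)'(X_0)|\le\log(k/\xi_0)\qquad\text{for all }j.
\]
Thus $\lambda(\mu)\le0$, contradicting Proposition \ref{ppos}.
\end{proof}

Doeblin's theorem \cite[Chapter 16]{MTw} says that a Markov kernel satisfying such a lower bound has a unique stationary measure, here $\mu_\xi$, and that for bounded $g$
\begin{equation}\label{mix}
\Bigl\|P_\xi^jg-\int g\,d\mu_\xi\Bigr\|_\infty\le2\bigl(1-\nu[0,1]\bigr)^{\lfloor j/n\rfloor}\|g\|_\infty .
\end{equation}

\subsection{Lipschitz continuity}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness has just been shown, and (i) and (ii) follow from Propositions \ref{ppos} and \ref{pneg}. It remains to prove Lipschitz continuity. Below, $C$ denotes constants independent of $\xi,\xi'\in[\xi_0,1/2]$.

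We first claim that
\begin{equation}\label{logint}
\sup_{\omega}\int_0^1\bigl|\phi(\pi(T(x)+\omega))\bigr|\,dx<\infty,\qquad|\omega|\le\tfrac14 .
\end{equation}
The map $T$ has at most three monotone branches, and $|T'(x)|\ge C^{-1}\operatorname{dist}(x,\{x_*,0.3\})$. So the set $\{x:|T(x)-y|\le t\}$ has measure at most $C\sqrt t$, uniformly in $y$. Hence $\int|\log|T(x)-y||\,dx\le C$ for $y$ in any bounded set. This proves \eqref{logint}, since $\phi$ has only finitely many singularities, all logarithmic.

The functions $P_\xi\phi$ are uniformly bounded. By \eqref{mix},
\[
\psi=\phi+\sum_{j\ge1}(P_\xi^j\phi-\lambda_\xi)
\]
satisfies $|\psi|\le|\phi|+C$ and $\psi-P_\xi\psi=\phi-\lambda_\xi$. Integrating against $\mu_{\xi'}$, we obtain
\[
\lambda_{\xi'}-\lambda_\xi=\int(P_{\xi'}-P_\xi)\psi\,d\mu_{\xi'}
=\int(\rho_{\xi'}-\rho_\xi)(\omega)\int\psi(\pi(T(x)+\omega))\,d\mu_{\xi'}(x)\,d\omega ,
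\]
where $\rho_\xi$ is the density of the noise. The inner integral is bounded, by \eqref{logint} and because $\mu_{\xi'}$ has density at most $2/\xi_0$. Finally $\|\rho_{\xi'}-\rho_\xi\|_1\le2|\xi'-\xi|/\xi_0$, so $|\lambda_{\xi'}-\lambda_\xi|\le C|\xi'-\xi|$.
\end{proof}

\begin{remark}
For $v=N_\xi\psi$, the integrand in \eqref{adj} is the constant $\lambda_\xi$. So $\lambda_\xi$ can be enclosed as tightly as desired by approximating this $v$ and bounding the integrand pointwise. Reaching the precision of \eqref{encl} in this way would take a machine computation, which we have not performed.
\end{remark}

\section{Appendix: values of the map}

All entries are rounded values of the explicit formulas for $L$ and $R$.
\begin{center}\small
\begin{tabular}{l|ll}
$x$&$L(x)$&$L'(x)$\\\hline
$0$&.02936&1.327\\
$\frac18-0.15^3$&.33858&12.803\\
$\frac18-0.002^3$&.46813&$7.4\cdot10^4$\\
$\frac18$&.46990&$\infty$\\
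$\frac18+0.2^3$&.64143&6.677\\
$0.14$&.67765&4.110\\
$0.146$&.69903&3.109\\
$\frac18+0.278^3$&.70052&3.048\\
$0.17$&.75033&1.4958\\
$0.25$&.80682&0.2549
\end{tabular}\qquad
\begin{tabular}{l|ll}
$x$&$R(x)$&$|R'(x)|$\\\hline
$0.339$&.70408&4.9603\\
$0.34$&.69908&5.035\\
$0.35$&.64552&5.630\\
$0.379$&.47323&5.940\\
$0.38$&.46730&5.920\\
$p$&.39294&5.537\\
$0.4031$&.33877&5.110\\
$0.64$&.02392&0.0211\\
$0.67$&.02351&0.00784\\
$1$&.02329&$1.68\cdot10^{-8}$
\end{tabular}
\end{center}
At $z=0.56,\ 0.59,\ 0.66,\ 0.7$, the values of $L^2R(z)$ are $0.14751$, $0.13323$, $0.12519$ and $0.12454$. Finally, $L^3R(0.7)\approx0.40183$.

\begin{thebibliography}{99}\small

\bibitem{A} L. Arnold, A formula connecting sample and moment stability of linear stochastic systems, \emph{SIAM J. Appl. Math.} 44 (1984).

\bibitem{APW} L. Arnold, G. Papanicolaou, V. Wihstutz, Asymptotic analysis of the Lyapunov exponent and rotation number of the random oscillator and applications, \emph{SIAM J. Appl. Math.} 46 (1986).

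\bibitem{BY} A. Blumenthal, Y. Yang, Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps, arXiv:1805.09219.

\bibitem{BCLR} M. Breden, H. Chu, J. S. W. Lamb, M. Rasmussen, Rigorous enclosure of Lyapunov exponents of stochastic flows, arXiv:2411.07064.

\bibitem{GLMN} S. Galatolo, C. Lopez Vereau, L. Marangio, I. Nisoli, Efficient computation of stationary measures and the Lyapunov landscape for families of random dynamical systems with smooth additive noise, arXiv:2508.03895.

\bibitem{GMN} S. Galatolo, M. Monge, I. Nisoli, Existence of noise induced order, a computer aided proof, \emph{Nonlinearity} 33 (2020); arXiv:1702.07024.

\bibitem{GMNP} S. Galatolo, M. Monge, I. Nisoli, F. Poloni, A general framework for the rigorous computation of invariant densities and the coarse-fine strategy, arXiv:2212.05017.

\bibitem{KR} M. G. Krein, M. A. Rutman, Linear operators leaving invariant a cone in a Banach space, \emph{Uspekhi Mat. Nauk} 3 (1948).

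\bibitem{LS} Z. Lian, M. Stenlund, Positive Lyapunov exponent by a random perturbation, arXiv:1012.4303.

\bibitem{MT} K. Matsumoto, I. Tsuda, Noise-induced order, \emph{J. Stat. Phys.} 31 (1983).

\bibitem{MTw} S. P. Meyn, R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem{Mi} M. Misiurewicz, Absolutely continuous measures for certain maps of an interval, \emph{Publ. Math. IH\'ES} 53 (1981).

\bibitem{N} I. Nisoli, How does noise induce order?, arXiv:2003.08422.

\bibitem{PBN} M. J. Pacifico, R. Bioni Liberalquino, I. Nisoli, Stationary densities of random maps with additive BV noise: existence, regularity and certified Ulam approximation, arXiv:2612.06793.

\end{thebibliography}

\end{document}
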